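\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.2cm,right=2.2cm,top=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pphi}{\boldsymbol\varphi}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\MM}{\mathbf M}
\newcommand{\JJ}{\mathbf J}
\newcommand{\UU}{\mathbf U}
\newcommand{\GG}{\boldsymbol\Gamma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

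\title[Multi-Phase Flows with Variable Mobility]{Regularity, Separation and Blow-up in a Diffuse Interface Model for Multi-Phase Flows with Variable Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multi-phase flow, multi-component Cahn--Hilliard equation, non-degenerate mobility, strict separation, partial regularity, blow-up}

\begin{abstract}
We study a Navier--Stokes/Cahn--Hilliard system for $N$ incompressible fluids with different densities, a singular free energy, an arbitrary non-degenerate Lipschitz mobility matrix and an arbitrary positive definite gradient energy matrix. In two and three dimensions every weak solution becomes strong and strictly separated from the pure phases after a finite time. For an analytic free energy it converges to a single equilibrium. In two dimensions the regularization is instantaneous. In three dimensions the singular times of the concentration have zero $\frac14$-dimensional Hausdorff measure, and there are none if the ellipticity ratio of the mobility is below $7+4\sqrt3$. The waiting time cannot be removed in general: for $N\ge4$ and the logarithmic potential we construct a smooth non-degenerate mobility and a smooth solution which loses both continuity and strict separation in finite time.
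\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the regularity and the longtime behavior of weak solutions to the following model for a mixture of $N\geq2$ viscous incompressible fluids:
\begin{align}
\partial_t(\rho\vv)+\Div\big(\vv\otimes(\rho\vv+\JJ)\big)-\Div(2\nu(\pphi)D\vv)+\nabla\pi&=(\nabla\pphi)^T\ww,\qquad \Div\vv=0,\label{NS}\\
\partial_t\pphi+(\vv\cdot\nabla)\pphi&=\Div(\MM(\pphi)\nabla\ww),\label{CH1}\\
\ww&=\mathbf P\big(-\GG\Delta\pphi+\Psi_{,\pphi}(\pphi)\big)\label{CH2}
\end{align}
in $\Omega\times(0,\infty)$, with
\begin{equation}\label{BC}
\vv=\mathbf 0,\quad \partial_\nn\pphi=\partial_\nn\ww=\mathbf 0\quad\text{on }\partial\Omega\times(0,\infty),\qquad (\vv,\pphi)|_{t=0}=(\vv_0,\pphi_0).
\end{equation}
The domain $\Omega\subset\R^n$, $n=2,3$, is bounded and of class $C^4$. The unknowns are the velocity $\vv$, the pressure $\pi$, the volume fractions $\pphi=(\varphi_1,\dots,\varphi_N)$, which add up to one, and the chemical potentials $\ww$. Given specific densities $\widetilde{\boldsymbol\rho}\in(0,\infty)^N$, one sets $\rho=\widetilde{\boldsymbol\rho}\cdot\pphi$ and $\JJ=-(\nabla\ww)^T\MM(\pphi)\widetilde{\boldsymbol\rho}$. Further, $D\vv$ is the symmetric gradient, $\nu$ the viscosity, $\MM$ the mobility, $\GG$ the gradient energy matrix, $\Psi$ a singular free energy density, and $\mathbf P$ the orthogonal projection onto the complement of $\ee=(1,\dots,1)^T$. The model goes back to Dong \cite{Dong} and, for $N=2$, to Abels, Garcke and Gr\"un \cite{AGG}.

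Abels, Garcke and Poiatti \cite{AGP} constructed global weak solutions for $\GG=\mathbf I$. Assuming in addition that $\MM$ is constant, they proved \cite[Theorem 4.7]{AGP} that the concentration regularizes instantaneously, that it eventually separates from the pure phases, that the velocity eventually becomes regular, and that the solution converges to an equilibrium. Their proof builds on \cite{AW,AGGio,GGPS}.

Later work on variable mobilities deals mostly with two phases. In two dimensions, Conti, Galimberti, Gatti and Giorgini \cite{CGGG} obtained uniqueness, regularization and convergence for the scalar Cahn--Hilliard equation. In three dimensions, global strong solutions are known for data close to energy minimizers \cite{CGGS,GLW}. The closest result for large data is due to Grasselli and Poiatti \cite{GP}. They show, for $N=2$ and a merely continuous mobility, that every weak solution converges to an equilibrium, the concentration converging in $H^1$. Their method avoids regularity, and it gives separation at those large times at which the dissipation lies below a fixed bound. The regularity of weak solutions in three dimensions is listed as an open problem in \cite[Section 1.1]{GLW}, already for the scalar Cahn--Hilliard equation.

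We determine which conclusions of \cite[Theorem 4.7]{AGP} survive for general $\MM$ and $\GG$. All three assertions about large times do. Instantaneous regularization survives for $n=2$, and for $n=3$ under an explicit bound on the ellipticity ratio of $\MM$. Without such a bound it holds outside a small set of times, and an example shows that this set can be non-empty. To our knowledge the three-dimensional regularity results are new also for $N=2$. We also know of no earlier example in which the logarithmic potential and a smooth non-degenerate mobility lead to a loss of strict separation.

The main tool is a comparison of a weak solution with one of its own earlier states. It gives a differential inequality for the time averages of the dissipation, and it requires neither uniqueness nor separation. The resulting picture resembles that of Leray \cite{Leray} and Scheffer \cite{Scheffer} for the Navier--Stokes equations. In the counterexample we first choose the solution and then read off the coefficients. This strategy is taken from the work of Star\'a and John \cite{SJ} and of Mooney \cite{Mo1,Mo2} on second order systems, and the use of spiraling self-similar profiles is taken from Mooney.

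The paper is organized as follows. Section \ref{sec:frame} fixes the assumptions, and Section \ref{sec:prel} treats the underlying elliptic problem and defines weak solutions. The results are stated in Section \ref{sec:main} and proved in Sections \ref{sec:reg}--\ref{sec:blow}.

\section{The mathematical framework}\label{sec:frame}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\|\cdot\|_{-1}$ for the norm of $H^1(\Omega)'$, and $\overline f$ for the mean of $f$. The spaces $\mathbf H_\sigma$ and $\mathbf V_\sigma$ are the closures of the solenoidal test functions in $L^2$ and $H^1$, and $\mathbb A$ is the Stokes operator. A function lies in $L^q_{uloc}(I;X)$ if its $L^q$-norms over the subintervals of $I$ of length at most one are bounded. Let $T\Sigma=\ee^\perp$ and $\mathbf G=\{\mathbf s\in[0,1]^N:\mathbf s\cdot\ee=1\}$. The free energy density is
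\[
\Psi(\mathbf s)=\Psi^1(\mathbf s)-\tfrac12\mathbf s\cdot\mathbf A\mathbf s,\qquad \Psi^1(\mathbf s)=\sum_{i=1}^N\psi(s_i).
\]
The matrices $\mathbf A$ and $\GG$ are symmetric, and $\GG$ is positive definite on $T\Sigma$. The following hypotheses are always in force.
\begin{itemize}
\item[(\textbf{E0})] $\psi\in C([0,1])\cap C^2((0,1])$ and $\inf\psi''>0$.
\item[(\textbf{E1})] $\psi'(s)\to-\infty$ as $s\to0$.
\item[(\textbf{M0})] $\MM\colon\mathbf G\to\R^{N\times N}$ is Lipschitz continuous and symmetric, $\MM\ee=\mathbf0$, and $\MM$ is positive definite on $T\Sigma$.
\item[(\textbf{M1})] $\nu\colon\mathbf G\to(0,\infty)$ is Lipschitz continuous.
\end{itemize}
Two more are used only where stated.
\begin{itemize}
\item[(\textbf{E2})] $\psi$ is real analytic in $(0,1)$.
\item[(\textbf{E3})] $\liminf_{s\to0}|\psi'(s)|\,|\ln s|^{-1/2}>0$.
\end{itemize}
The logarithmic potential $\psi(s)=\theta s\ln s$, $\theta>0$, satisfies (\textbf{E0})--(\textbf{E3}).

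It is convenient to normalize $\GG$. Let $d=N-1$, and fix an isomorphism $Q\colon\R^d\to T\Sigma$ with $Q^T\GG Q=I$. Define $u,\mu,m,F,W$ by
\[
\pphi=\tfrac1N\ee+Qu,\quad \mu=Q^T\ww,\quad \MM(\pphi)=Qm(u)Q^T,\quad F(u)=\Psi^1(\pphi),\quad W(u)=\Psi(\pphi).
\]
Then $u$ takes values in a simplex $K\subset\R^d$, and $m\ge m_*I$ on $K$ for some $m_*>0$. Equations \eqref{CH1}--\eqref{CH2} become
\begin{equation}\label{CH}
\partial_tu+(\vv\cdot\nabla)u=\Div(m(u)\nabla\mu),\qquad \mu=-\Delta u+\nabla W(u).
\end{equation}
The free energy and its dissipation are
\[
E(u)=\int_\Omega\tfrac12|\nabla u|^2+W(u)\,dx,\qquad \cD=(m(u)\nabla\mu,\nabla\mu)=(\MM(\pphi)\nabla\ww,\nabla\ww).
\]
Extended by $+\infty$ outside $K$, the function $F$ is strongly convex, and $\nabla F(0)=0$. By (\textbf{E1}) its subdifferential is empty on $\partial K$. At each point some $\varphi_i$ is at least $1/N$, and therefore $|\Psi^1_{,\pphi}(\pphi)|\le C(1+|\nabla F(u)|)$.

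\section{Preliminaries}\label{sec:prel}

We begin with the problem
\begin{equation}\label{ell}
-\Delta u+\nabla F(u)=f\quad\text{in }\Omega,\qquad\partial_\nn u=0\quad\text{on }\partial\Omega.
\end{equation}
For $\GG=\mathbf I$ it is studied in \cite{GGPS} and \cite[Theorem 3.1]{AGP}. For general $\GG$ the components are coupled through terms without a sign, so that (2) and (4) below need different arguments.

\begin{theorem}\label{thm:ell}
Let $f\in L^2(\Omega;\R^d)$.
\begin{enumerate}
\item Problem \eqref{ell} has a unique solution $u\in H^2(\Omega)$ with $u\in\operatorname{int}K$ a.e., and $\|u\|_{H^2}+\|\nabla F(u)\|\le C\|f\|$. If $f_k\rightharpoonup f$ in $L^2$, the corresponding solutions converge uniformly.
\item If $f\in H^1$ and $\|\nabla u\|\le L$, then $\|\nabla u\|_{L^\infty}\le C(L)(1+\|f\|_{H^1})^{2/(6-n)}$.
\item If $f\in H^1$, then $|\overline f|\le C(1+\|\nabla f\|)/\operatorname{dist}(\overline u,\partial K)$.
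\item Assume either that $f\in L^\infty$, or that $n=2$, $f\in H^1$ and \textup{(\textbf{E3})} holds. Then $u(\overline\Omega)\subset\operatorname{int}K$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Point (1).} Let $u_\varepsilon$ solve \eqref{ell} with $F$ replaced by its Moreau envelope $F_\varepsilon$. The maps $\nabla F_\varepsilon$ are Lipschitz, vanish at $0$, and are strongly monotone uniformly in $\varepsilon\le1$. Testing with $u_\varepsilon$ and $-\Delta u_\varepsilon$ gives $\|u_\varepsilon\|_{H^2}+\|\nabla F_\varepsilon(u_\varepsilon)\|\le C\|f\|$. The embedding of $H^2$ into $H^1\cap C(\overline\Omega)$ is compact and $\partial F$ is maximal monotone, so we can pass to the limit. The same argument gives the last assertion. Uniqueness follows from strong monotonicity.

\underline{Point (2).} Now $u_\varepsilon\in H^3$. Put $g=(1+|\nabla u_\varepsilon|^2)^{1/2}$ and let $0\le\phi\in C^1(\overline\Omega)$. Differentiate the equation in $x_k$, test with $\phi\,\partial_ku_\varepsilon/g$ and sum over $k$. The term containing $F_\varepsilon$ is non-negative, $|\nabla g|\le|D^2u_\varepsilon|$, and the Neumann condition gives $|\partial_\nn\nabla u_\varepsilon:\nabla u_\varepsilon|\le C|\nabla u_\varepsilon|^2$ on $\partial\Omega$. With a $C^1$ extension of $\nn$ we obtain
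\[
\int_\Omega\nabla g\cdot\nabla\phi\,dx\le\int_\Omega|\nabla f|\phi\,dx+C\int_\Omega\Div(g\phi\,\nn)\,dx.
\]
After flattening the boundary and reflecting, $g$ is thus a subsolution of a uniformly elliptic equation with bounded coefficients. Write $\Omega_r=\Omega\cap B_r(x_0)$, $x_0\in\overline\Omega$. The local maximum principle \cite[Theorem 8.17]{GT} and the limit $\varepsilon\to0$ give, for $r\le r_0(\Omega)$,
\[
\|\nabla u\|_{L^\infty(\Omega_r)}\le C\big(1+r^{-n/2}\|\nabla u\|_{L^2(\Omega_{Cr})}+r^{2-n/2}\|\nabla f\|\big).
\]
Choose $r=r_0(1+\|f\|_{H^1})^{-2/(6-n)}$. For $n=2$ the right-hand side is at most $C(L)/r$. For $n=3$, test \eqref{ell} with $\chi^2u$, where $\chi$ is a cut-off function at scale $r$. Since $u$ is bounded and $\nabla F(u)\cdot u\ge0$, we get
\[
\|\nabla u\|^2_{L^2(\Omega_{Cr})}\le C\big(r+r^{5/2}\|f\|_{L^6}\big)\le Cr,
\]
and the bound $C/r$ follows again.

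\underline{Point (3).} We argue as in \cite{AGP}. For constant $k\in K$, convexity gives $(f,k-u)\le\int_\Omega(F(k)-F(u))\,dx\le C$. Take $k=\overline u+\operatorname{dist}(\overline u,\partial K)\overline f/|\overline f|$ and apply Poincar\'e's inequality to $f-\overline f$.

\underline{Point (4).} The matrix $B=QQ^T$ is positive semidefinite with kernel $\R\ee$, and $-\Delta\pphi+B\Psi^1_{,\pphi}(\pphi)=Qf$. Suppose that $I=\{i:\varphi_i(x_0)=0\}$ is non-empty for some $x_0\in\overline\Omega$. Let $c$ minimize $c\cdot Bc$ among the probability vectors supported in $I$. As $I\ne\{1,\dots,N\}$, the minimum $c_0$ is positive, and minimality gives $(Bc)_j\ge c_0$ for all $j\in I$.

The function $z=c\cdot\pphi\ge0$ vanishes at $x_0$ and satisfies the Neumann condition. Since $\pphi\in C^{1/2}(\overline\Omega)$, for small $r$ we have
\[
-\Delta z\ge c_0|\psi'(Cr^{1/2})|-C(1+|f|)\quad\text{in }\Omega_r.
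\]
Flatten and reflect if $x_0\in\partial\Omega$. Let $\mathcal G$ be the Dirichlet Green function of the resulting operator on a ball of radius comparable to $r$, with pole at the center $x_0$. It satisfies $\int\mathcal G\ge r^2/C$ and $\|\mathcal G\|_{L^2}\le Cr^{2-n/2}$, see \cite{LSW}. The maximum principle and $z(x_0)=0$ therefore yield
\[
|\psi'(Cr^{1/2})|\le C+Cr^{-n/2}\|f\|_{L^2(\Omega_r)}.
\]
For $f\in L^\infty$ this contradicts (\textbf{E1}) as $r\to0$. For $n=2$, the inequality $\|f\|_{L^q}\le C\sqrt q\|f\|_{H^1}$ with $q=|\ln r|$ gives $r^{-1}\|f\|_{L^2(\Omega_r)}\le C|\ln r|^{1/2}\|f\|_{H^1}$. Bounded functions are dense in $H^1$, so the left-hand side is in fact $o(|\ln r|^{1/2})$. This contradicts (\textbf{E3}).
\end{proof}

\begin{definition}\label{def:weak}
A triple $(\vv,\pphi,\ww)$ is a weak solution if the following holds.
\begin{itemize}
\item $\vv\in L^2(0,\infty;\mathbf V_\sigma)$, and $(\vv,\pphi)$ is bounded and weakly continuous in $\mathbf H_\sigma\times H^1$.
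\item $\pphi\in L^2_{loc}([0,\infty);H^2)$, $\partial_\nn\pphi=\mathbf0$, and $\pphi\in\mathbf G$, $\varphi_i>0$ a.e.
\item $\ww\in L^2_{loc}([0,\infty);H^1)$ and $\nabla\ww\in L^2(0,\infty;L^2)$.
\item \eqref{NS} and \eqref{CH1} hold weakly, \eqref{CH2} holds a.e., and the initial values are attained.
\item With $\mathcal E=\frac12(\rho\vv,\vv)+E(u)$, for a.e.\ $s\geq0$, including $s=0$, and all $t\ge s$,
\begin{equation}\label{energy}
\mathcal E(t)+\int_s^t\big(\cD+(2\nu D\vv,D\vv)\big)\,d\sigma\le\mathcal E(s).
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}
For $\GG=\mathbf I$ and $\MM\in C^1$, weak solutions exist for all $\vv_0\in\mathbf H_\sigma$ and $\pphi_0\in H^1(\Omega;\mathbf G)$ with $\overline\pphi_0\in(0,1)^N$, by \cite[Theorem 4.1]{AGP}. Theorem \ref{thm:ell} supplies the elliptic estimates needed to run the scheme of \cite{AGP} for general $\GG$. We do not carry this out and do not use it. Our regularity theorems concern every weak solution, however it was obtained.
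\end{remark}

Fix a weak solution. Up to the end of Section \ref{sec:long}, constants may depend on the coefficients, on $\Omega$, on $\mathcal E(0)$ and on the conserved mean $\overline u\in\operatorname{int}K$. Set
\[
y=1+\cD,\qquad V=\|\nabla\vv\|,\qquad p=\frac4{6-n}\in\Big\{1,\frac43\Big\}.
\]
A time is called \emph{good} if $\mu\in H^1$, $u\in H^2$, $u\in\operatorname{int}K$ a.e., and \eqref{ell} holds with $f=\mu+Q^T\mathbf A\pphi$. Almost every time is good. By Theorem \ref{thm:ell} and \eqref{CH}, at almost every time
\begin{equation}\label{basic}
\|\mu\|_{H^1}+\|u\|_{H^2}+\|\nabla F(u)\|+\|\partial_tu\|_{-1}\le Cy^{1/2},\qquad\|\nabla u\|_{L^\infty}\le Cy^{p/4}.
\end{equation}

Next we use the chain rule \cite[Lemme 3.3]{Brezis}: if $z\in H^1(0,T;H)$ for a Hilbert space $H$, and a convex lower semicontinuous functional has a subgradient $\xi\in L^2(0,T;H)$ along $z$, then it is absolutely continuous along $z$ with derivative $(\xi,z')_H$. We apply it to the convex part of $E$, in the dual of the space of $H^1$-functions with mean zero. The remaining part of $E$ is quadratic in $u$. Hence $E(u(\cdot))$ is locally absolutely continuous, and
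\begin{equation}\label{chain}
\frac d{dt}E(u)=\langle\partial_tu,\mu\rangle=-\cD-((\vv\cdot\nabla)u,\mu)\quad\text{a.e.}
\end{equation}

\section{Main results}\label{sec:main}

A time $t>0$ is \emph{singular} if $\|\nabla\ww\|$ is essentially unbounded in every neighborhood of $t$. The set $\cS$ of singular times is closed in $(0,\infty)$.

\begin{theorem}[Regularity of the concentration]\label{thm:reg}
Every weak solution has the following properties.
\begin{enumerate}
\item The set $\cS$ is bounded. On every closed interval $I\subset(0,\infty)\setminus\cS$, bounded or not,
\begin{gather*}
\pphi\in L^\infty(I;H^2\cap W^{1,\infty}),\qquad\partial_t\pphi\in L^2_{uloc}(I;H^1),\\
\Psi^1_{,\pphi}(\pphi)\in L^\infty(I;L^2),\qquad\ww\in L^\infty(I;H^1)\cap L^4_{uloc}(I;H^2).
\end{gather*}
\item If $n=2$, then $\cS=\emptyset$. If $n=3$, then $\mathcal H^{1/4}(\cS)=0$, and there is $\varepsilon_*>0$ such that
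\begin{equation}\label{crit}
\liminf_{h\to0}\,h^{-1/4}\int_{t-h}^t\cD\,d\sigma\ge\varepsilon_*\qquad\text{for all }t\in\cS.
\end{equation}
\item If $n=3$ and $\MM_0\le\MM\le\kappa\MM_0$ on $\mathbf G$ for a constant matrix $\MM_0$ and some $\kappa<7+4\sqrt3$, then $\cS=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Longtime behavior]\label{thm:long}
For every weak solution there are $T,\delta>0$ such that the following holds.
\begin{enumerate}
\item Separation: $\varphi_i\ge\delta$ on $\overline\Omega\times[T,\infty)$ for all $i$, and $\pphi\in L^\infty(T,\infty;H^3)$.
\item Regularity of the velocity: $\vv\in L^\infty(T,\infty;\mathbf V_\sigma)\cap L^2(T,\infty;H^2)\cap H^1(T,\infty;\mathbf H_\sigma)$, and $\vv(t)\to\mathbf0$ in $\mathbf V_\sigma$.
\item Convergence: under \textup{(\textbf{E2})}, $\pphi(t)\to\pphi_\infty$ in $H^r$ for all $r<3$. Here $\overline\pphi_\infty=\overline\pphi_0$, $\partial_\nn\pphi_\infty=\mathbf0$, and $\mathbf P(-\GG\Delta\pphi_\infty+\Psi_{,\pphi}(\pphi_\infty))$ is constant.
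\end{enumerate}
If $n=2$, then (2) holds for every $T>0$. Under \textup{(\textbf{E3})} so does (1), with $\delta=\delta(T)$.
\end{theorem}

\begin{remark}
For $\GG=\mathbf I$, \cite[Theorem 3.1(3)]{AGP} turns the bound on $\ww$ into $\pphi\in L^\infty(I;W^{2,q})$ and $\Psi^1_{,\pphi}(\pphi)\in L^\infty(I;L^q)$, with $q=6$ if $n=3$ and any $q<\infty$ if $n=2$. If also $\MM$ is constant, then $\kappa=1$, and \eqref{CH1} gives $\ww\in L^2_{uloc}(I;H^3)$. Thus the two theorems contain \cite[Theorem 4.7]{AGP}.
\end{remark}

\begin{theorem}[Blow-up and loss of separation]\label{thm:blow}
Let $\Omega$ be the unit ball of $\R^3$, $N\ge4$ and $\psi(s)=\theta s\ln s$. Let $\GG,\mathbf A,\nu,\widetilde{\boldsymbol\rho}$ be arbitrary. There are a mobility $\MM\in C^\infty(\mathbf G)$ satisfying \textup{(\textbf{M0})}, a time $T>0$, and a radial solution of \eqref{NS}--\eqref{BC} on $[0,T]$ with $\vv=\mathbf0$ and the following properties.
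\begin{enumerate}
\item On $(\overline\Omega\times[0,T])\setminus\{(0,T)\}$ the function $\pphi$ is smooth and has positive components. Moreover $\pphi\in C([0,T];H^1)$.
\item $\pphi(\cdot,T)$ has no limit at the origin.
\item As $t\uparrow T$,
\[
\|\nabla\ww(t)\|^2\asymp(T-t)^{-3/4},\qquad\min_{\overline\Omega}\varphi_N(\cdot,t)\asymp\frac1{|\ln(T-t)|}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\GG=\mathbf I$, \cite[Theorem 4.1]{AGP} continues this solution to a global weak solution, and then $T\in\cS$. Hence the first assertion of \cite[Theorem 4.7]{AGP} is false for general mobilities, and the waiting time in Theorem \ref{thm:long}(1) is necessary for $n=3$. The quantity in \eqref{crit} is finite in this example, so the exponent $\frac14$ in \eqref{crit} is sharp.
\end{remark}

\begin{remark}
We do not claim that $7+4\sqrt3$ is optimal, and we do not know whether singular times occur for $N\le3$. Instantaneous separation in three dimensions for the logarithmic potential and \emph{constant} mobility is not decided here.
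\end{remark}

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

\subsection{Comparison with an earlier state}
Let $s$ be a good time, and let $t=s+h$ with $0<h\le1$. Write $\delta u(\sigma)=u(\sigma)-u(s)$ and $\delta\mu(\sigma)=\mu(\sigma)-\mu(s)$. The convexity of $F$ and the inequality $\|z\|^2\le C\|z\|_{-1}\|\nabla z\|$ for $\overline z=0$ give
\[
E(u(t))-E(u(s))-(\mu(s),\delta u(t))\ge\tfrac14\|\nabla\delta u(t)\|^2-C\|\delta u(t)\|_{-1}^2.
\]
By \eqref{chain} the left-hand side equals $\int_s^t\langle\partial_tu,\delta\mu\rangle\,d\sigma$. By \eqref{basic}, $\|\delta u(t)\|_{-1}^2\le Ch\int_s^ty\,d\sigma$. Setting $\mathcal C=((\vv\cdot\nabla)u,\delta\mu)$, we infer
\begin{equation}\label{rel}
\tfrac12\|\nabla\delta u(t)\|^2+2\int_s^t(m(u)\nabla\mu,\nabla\delta\mu)\,d\sigma\le2\int_s^t|\mathcal C|\,d\sigma+Ch\int_s^ty\,d\sigma.
\end{equation}

We estimate $\mathcal C$ in two ways. An integration by parts gives
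\begin{equation}\label{C1}
|\mathcal C|\le C\|\nabla\delta\mu\|.
\end{equation}
On the other hand, let $\mathbf a\in\mathbf V_\sigma$. At a good time $\int_\Omega\psi'(\varphi_i)\,\mathbf a\cdot\nabla\varphi_i\,dx=0$, as one sees by truncating $\psi'$. Hence
\[
((\mathbf a\cdot\nabla)u,\mu)=(\nabla\mathbf a,(\nabla u)^T\nabla u).
\]
Use this with $\mathbf a=\vv(\sigma)$ in the first two terms of
\[
\mathcal C(\sigma)=((\mathbf a\cdot\nabla)u(\sigma),\mu(\sigma))-((\mathbf a\cdot\nabla)u(s),\mu(s))-((\mathbf a\cdot\nabla)\delta u(\sigma),\mu(s)).
\]
Together with \eqref{basic} this gives $|\mathcal C(\sigma)|\le CV(\sigma)(y(s)+y(\sigma))^{1/2}\|\nabla\delta u(\sigma)\|$. If $\|\nabla\delta\mu(\sigma)\|$ exceeds a suitable constant, then \eqref{C1} yields $2|\mathcal C|\le\frac{m_*}2\|\nabla\delta\mu\|^2$. Otherwise $|\mathcal C|\le C$ and $y(\sigma)\le Cy(s)$. In both cases
\[
2|\mathcal C|\le\tfrac{m_*}2\|\nabla\delta\mu\|^2+C\min\{1,\,y(s)^{1/2}V\|\nabla\delta u\|\}.
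\]
Since $m$ is symmetric,
\[
2(m(u)\nabla\mu,\nabla\delta\mu)=\cD+(m(u)\nabla\delta\mu,\nabla\delta\mu)-(m(u)\nabla\mu(s),\nabla\mu(s)).
\]
Thus \eqref{rel} becomes
\begin{align}
&\tfrac12\|\nabla\delta u(t)\|^2+\tfrac{m_*}2\int_s^t\|\nabla\delta\mu\|^2d\sigma+\int_s^t(y(\sigma)-y(s))\,d\sigma\notag\\
&\qquad\le C\,\mathcal M+C\int_s^t\min\{1,\,y(s)^{1/2}V\|\nabla\delta u\|\}\,d\sigma+Ch\int_s^ty\,d\sigma,\label{key}
\end{align}
where
\[
\mathcal M=\int_s^t\!\int_\Omega|\delta u(\sigma)|\,|\nabla\mu(s)|^2\,dx\,d\sigma.
\]
As $u$ is bounded and $\int_s^ty\,d\sigma\le C$, a first consequence is
\begin{equation}\label{A1}
\|\nabla\delta u(t)\|^2+\int_s^ty\,d\sigma\le Ch\,y(s).
\end{equation}

To improve the bound on $\mathcal M$ we use
\[
\|z\|_{L^\infty}\le C\big(\ell\|\nabla z\|_{L^\infty}+\ell^{-1-n/2}\|z\|_{-1}\big),\qquad0<\ell\le1,
\]
which follows by averaging $z$ against a bump function of width $\ell$. Take $\ell=h^{1/4}$. By \eqref{basic}, \eqref{A1} and Jensen's inequality,
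\[
\frac1h\int_s^t\|\delta u\|_{L^\infty}d\sigma\le C(hy(s)^p)^{1/4}+C(hy(s)^p)^{(6-n)/8}.
\]
The left-hand side is also bounded by a constant, and $(6-n)/8\ge\frac14$. Therefore
\begin{equation}\label{mob}
\mathcal M\le Chy(s)\,(hy(s)^p)^{1/4}.
\end{equation}

\subsection{A regularity criterion}
For $0<h\le t$ let $Y_t(h)=\frac1h\int_{t-h}^ty\,d\sigma\ge1$.

\begin{lemma}\label{lem:eps}
There is $\varepsilon_0\in(0,1)$ with the following property. If $0<h_1\le t$ and
\begin{equation}\label{small}
h_1Y_t(h_1)^p<\varepsilon_0,\qquad\int_{t-h_1}^tV^2d\sigma<\varepsilon_0,
\end{equation}
then $Y_t(h)\le2Y_t(h_1)$ for all $0<h\le h_1$.
\end{lemma}

\begin{proof}
Write $Y=Y_t$, $\omega(h)=(hY(h)^p)^{1/4}\geq h$ and $b(h)=\|\nabla(u(t)-u(t-h))\|$. The function $Y$ is locally absolutely continuous, and $-hY'(h)=Y(h)-y(s)$ with $s=t-h$. We claim that for some $c>0$ and a.e.\ $h\le h_1$,
\begin{equation}\label{ode}
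-hY'+c\,\frac{b^2}h\le C\omega Y+\frac Ch\int_0^h\min\big\{1,\,Y(h)^{1/2}V(t-\eta)(b(h)+b(\eta))\big\}\,d\eta.
\end{equation}
If $y(s)\le2Y(h)$, this is \eqref{key} divided by $h$, combined with \eqref{mob}. If $y(s)>2Y(h)$, then $-hY'\le-y(s)/2$, while $b^2/h\le Cy(s)$ by \eqref{A1}. In this case the left-hand side is non-positive for small $c$.

\emph{Step 1.} Bounding the minimum by $1$ gives $-hY'\le C_1\omega Y+C_1$. As long as $\omega\le1/(4C_1)$ on $[h,h_1]$, the function $\widetilde Y=Y+4C_1$ satisfies $-h\widetilde Y'\le\frac12\widetilde Y$. Hence $Y(h)\le(1+4C_1)Y(h_1)(h_1/h)^{1/2}$. Since $p\le\frac43$, it follows that
\begin{equation}\label{omega}
\omega(h)\le C\varepsilon_0^{1/4}(h/h_1)^{1/12}.
\end{equation}
For small $\varepsilon_0$, a continuity argument shows that \eqref{omega} holds on all of $(0,h_1]$.

\emph{Step 2.} For $0<\ell<h_1$ put $Y^*=\max_{[\ell,h_1]}Y$ and $B^2=\int_\ell^{h_1}b^2h^{-2}dh$. By Hardy's inequality and \eqref{small},
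\[
\int_\ell^{h_1}\frac{b(h)}{h^2}\int_0^hV(t-\eta)\,d\eta\,dh\le2\varepsilon_0^{1/2}B.
\]
By \eqref{A1} we have $b(\eta)^2\le C\eta\,y(t-\eta)$ a.e., so that $\int_0^\ell b^2d\eta\le C\ell^2Y^*$. Fubini's theorem gives
\[
\int_\ell^{h_1}\frac1{h^2}\int_0^hV(t-\eta)b(\eta)\,d\eta\,dh\le\int_0^{h_1}\frac{V(t-\eta)b(\eta)}{\max\{\eta,\ell\}}\,d\eta\le\varepsilon_0^{1/2}\big(B+C\sqrt{Y^*}\big).
\]
Divide \eqref{ode} by $h$, integrate over $(\ell,h_1)$ and use \eqref{omega}. We find
\[
Y(\ell)+cB^2\le Y(h_1)+C\varepsilon_0^{1/4}Y^*+C\varepsilon_0^{1/2}\big(B\sqrt{Y^*}+Y^*\big).
\]
For small $\varepsilon_0$ this implies $Y(\ell)\le Y(h_1)+\frac12Y^*$. The same bound holds with $Y(\ell')$ on the left for every $\ell'\in[\ell,h_1]$. Thus $Y^*\le2Y(h_1)$.
\end{proof}

For fixed $h_1<t$, condition \eqref{small} is open in $t$. Lebesgue's differentiation theorem then shows that $y(t')\le2Y_{t'}(h_1)$ for a.e.\ $t'$ near $t$. In particular $t\notin\cS$.

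\subsection{The time derivative}

\begin{lemma}\label{lem:dt}
Assume that $y\le\Lambda$ a.e.\ on $(a-\tau,a'+\tau)\subset(0,\infty)$, where $0<a'-a\le1$. Then
\[
\int_a^{a'}\big(\|\nabla\partial_tu\|^2+\|\partial_tu\|^4+\|\mu\|_{H^2}^4\big)\,dt\le C(\Lambda,\tau).
\]
\end{lemma}

\begin{proof}
Constants may now depend on $\Lambda$ and $\tau$. Let $s\in(a-\tau/2,a'+\tau/2)$ be a good time with $y(s)\le\Lambda$, and let $h$ be small. For $0\le\eta\le h$ put $X(\eta)=\|\nabla\delta u(s+\eta)\|/h$. By \eqref{basic}, \eqref{A1} and interpolation, at time $s+\eta$ we have
\[
\|\delta u\|\le ChX(\eta)^{1/2},\qquad\|\delta u\|_{L^\infty}^3\le C\|\delta u\|_{L^6}^2\|\delta u\|_{W^{1,\infty}}\le Ch.
\]
Let $\zeta\in H^1$ be the function with mean zero such that, for all $\phi\in H^1$,
\[
(m(u(s))\nabla\zeta,\nabla\phi)=\frac1h\int_s^{s+h}(m(u)\nabla\mu,\nabla\phi)\,d\sigma=-\frac1h\Big(\delta u(s+h)+\int_s^{s+h}(\vv\cdot\nabla)u\,d\sigma,\ \phi\Big).
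\]
The first equality gives $\|\nabla\zeta\|\le C$ and
\[
\|\nabla(\zeta-\mu(s))\|^2\le\frac Ch\int_s^{s+h}\|\nabla\delta\mu\|^2d\sigma+Ch^{2/3}.
\]
The coefficient $m(u(s))$ is Lipschitz in $x$, so the second equality gives $\|\zeta\|_{H^2}\le C(1+X(h))^{1/2}$. Hence $\|\nabla\zeta\|_{L^4}^2\le C(1+X(h))^{3/4}$. Splitting $\mu(s)=\zeta+(\mu(s)-\zeta)$, we obtain
\[
\mathcal M\le Ch(1+X(h))^{3/4}\int_0^hX^{1/2}d\eta+Ch^{1/3}\int_s^{s+h}\|\nabla\delta\mu\|^2d\sigma+Ch^2.
\]
Insert this into \eqref{key}, divide by $h^2$ and use Young's inequality. For small $h$,
\[
\frac14X(h)^2+\frac1{h^2}\int_0^h(y(s+\eta)-y(s))\,d\eta\le\frac1{8h}\int_0^hX^2d\eta+C+\frac Ch\int_s^{s+h}V^2d\sigma.
\]
Multiply by a smooth cut-off $\chi(s)\geq0$ which equals $1$ on $[a,a']$ and is supported in $(a-\tau/2,a'+\tau/2)$, and integrate in $s$. Observe that $|\int\chi(s)(y(s+\eta)-y(s))\,ds|\le C\eta$. The bounded function $\Theta(h)=\int\chi(s)\|\nabla(u(s+h)-u(s))\|^2ds$ therefore satisfies
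\[
\Theta(h)\le\tfrac12\sup_{\eta\le h}\Theta(\eta)+Ch^2.
\]
Taking suprema gives $\Theta(h)\le Ch^2$, which is the bound on $\nabla\partial_tu$. Finally, $\|\partial_tu\|^2\le C\|\nabla\partial_tu\|$ by \eqref{basic} and interpolation, and $\|\mu\|_{H^2}\le C(1+\|\partial_tu\|)$ by \eqref{CH}.
\end{proof}

\subsection{The singular set}
\underline{Point (1).} Fix $h_1=\varepsilon_0/2$. Since $\cD$ and $V^2$ are integrable on $(0,\infty)$, condition \eqref{small} holds for all large $t$, and $Y_t(h_1)\to1$. Hence $y\le3$ a.e.\ on a half-line. By compactness, $y$ is essentially bounded on a neighborhood of $I$ of fixed width. The assertion follows from \eqref{basic} and Lemma \ref{lem:dt}.

\underline{Point (2).} We have
\[
h^{1/p}Y_t(h)=h^{1/p}+h^{-(n-2)/4}\int_{t-h}^t\cD\,d\sigma.
\]
For $n=2$ this tends to zero as $h\to0$, so that $\cS=\emptyset$. For $n=3$ we get \eqref{crit} with $\varepsilon_*=\varepsilon_0^{3/4}$. In particular $\cS$ contains no Lebesgue point of $\cD$ and is a null set.

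Let $O\supset\cS$ be open and let $h_0>0$. Each $t\in\cS$ is the center of an interval in $O$ of radius $h\le h_0$ on which the integral of $\cD$ exceeds $\varepsilon_*h^{1/4}/2$. Vitali's covering lemma gives $\mathcal H^{1/4}(\cS)\le C\int_O\cD\,d\sigma$, and the right-hand side can be made arbitrarily small.

\underline{Point (3).} There is a constant positive definite matrix $m_0$ with $(1-k)m_0\le m\le(1+k)m_0$, where $k=\frac{\kappa-1}{\kappa+1}<\frac{\sqrt3}2$. Let $\|z\|_0^2=(m_0z,z)$ and fix $k'\in(k,\frac{\sqrt3}2)$. Then
\begin{align*}
2(m(u)\nabla\mu,\nabla\delta\mu)&\ge\|\nabla\mu\|_0^2-\|\nabla\mu(s)\|_0^2+\|\nabla\delta\mu\|_0^2-2k\|\nabla\mu\|_0\|\nabla\delta\mu\|_0\\
&\ge\gamma\|\nabla\mu\|_0^2-\|\nabla\mu(s)\|_0^2+\big(1-(k/k')^2\big)\|\nabla\delta\mu\|_0^2,
\end{align*}
with $\gamma=1-k'^2\in(\frac14,1)$. Fix $t>0$ and let $H(h)=\int_{t-h}^t\|\nabla\mu\|_0^2\,d\sigma$. By \eqref{rel}, \eqref{C1} and Young's inequality, $\gamma H\le hH'+Ch$ for a.e.\ small $h$. Thus $(h^{-\gamma}H)'\ge-Ch^{-\gamma}$, and integration gives $H(h)=O(h^\gamma)=o(h^{1/4})$. By \eqref{crit}, $t\notin\cS$. \qed

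\section{Proof of Theorem \ref{thm:long}}\label{sec:long}

The overall plan is that of \cite{AGGio,AGP}. Fix $T_0>0$ with $\cS\cap[T_0,\infty)=\emptyset$. For $n=2$ any $T_0>0$ will do. By weak continuity, $u(t)$ is bounded in $H^2\cap W^{1,\infty}$ for all $t\ge T_0$, and $u$ is continuous on $\overline\Omega\times[T_0,\infty)$.

\subsection{Strict separation}\label{sub:sep}
Let $t_k\to\infty$. Choose good times $s_k\in(t_k,t_k+1)$ with $\|\nabla\mu(s_k)\|\to0$. By \eqref{basic}, along a subsequence $\mu(s_k)$ converges in $H^1$ to a constant and $u(s_k)$ converges uniformly to some $u_\infty$. By Theorem \ref{thm:ell}(1), $u_\infty$ is stationary and solves \eqref{ell} with a bounded right-hand side. Theorem \ref{thm:ell}(4) gives $u_\infty(\overline\Omega)\subset\operatorname{int}K$.

By \eqref{CH},
\begin{equation}\label{dtu}
\|\partial_tu\|_{-1}\le C(\|\nabla\mu\|+V),
\end{equation}
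so that $\|u(t_k)-u(s_k)\|_{-1}\to0$. The $H^2$-bound then shows that $u(t_k)\to u_\infty$ uniformly. Since the sequence $(t_k)$ was arbitrary, $\liminf_{t\to\infty}\min_{x,i}\varphi_i(x,t)>0$.

If $n=2$ and (\textbf{E3}) holds, note that $f(t)=\mu(t)+Q^T\mathbf A\pphi(t)$ lies in a fixed closed ball of $H^1$ for a.e.\ $t\ge T_0$. This ball is compact in $L^2$. Points (1) and (4) of Theorem \ref{thm:ell} give a uniform positive lower bound for the $\varphi_i$ on $[T_0,\infty)$.

Once the solution is separated, $\nabla W(u)$ is bounded in $H^1$, and hence $u$ is bounded in $H^3$.

\subsection{Regularity of the velocity}
Put $\mathbf f=(\nabla u)^T(\mu-\overline\mu)$, so that $\|\mathbf f\|\le C\|\nabla\mu\|$ for $t\geq T_0$. Subtracting \eqref{chain} from \eqref{energy} gives
\begin{equation}\label{kin}
\tfrac12(\rho\vv,\vv)\Big|_s^t+\int_s^t(2\nu D\vv,D\vv)\,d\sigma\le\int_s^t(\mathbf f,\vv)\,d\sigma
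\end{equation}
for a.e.\ $s$ and all $t\ge s$. Take such a time $s\ge T_0$ with $\vv(s)\in\mathbf V_\sigma$. Keeping $\rho,\JJ,\nu,\mathbf f$ from the given weak solution, consider
\begin{equation}\label{aux}
\rho\partial_t\UU+((\rho\UU+\JJ)\cdot\nabla)\UU-\Div(2\nu D\UU)+\nabla\Pi=\mathbf f,\qquad\Div\UU=0,\qquad\UU(s)=\vv(s),
\end{equation}
with the no-slip condition.

\emph{Existence.} We use the Galerkin method with Stokes eigenfunctions. Write $\mathbb A\UU=-\Delta\UU+\nabla P$ with $\overline P=0$. By \cite[Lemma 3.1]{GGGP}, $\|P\|\le C\|\nabla\UU\|^{1/2}\|\mathbb A\UU\|^{1/2}$. Since $\nu$ is Lipschitz in $x$ and $(\nu\nabla P,\mathbb A\UU)=-(P\nabla\nu,\mathbb A\UU)$,
\[
-(\Div(2\nu D\UU),\mathbb A\UU)\ge c\|\mathbb A\UU\|^2-C\|\nabla\UU\|^2.
\]
Let $k=1+\|\partial_tu\|^4+\|\mu\|_{H^2}^4$, which lies in $L^1_{uloc}([T_0,\infty))$ by Lemma \ref{lem:dt}. For every $\varepsilon>0$, the Gagliardo--Nirenberg inequalities give
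\begin{align*}
\int_\Omega|\partial_t\nu||D\UU|^2dx+\|(\JJ\cdot\nabla)\UU\|^2&\le\varepsilon\|\mathbb A\UU\|^2+C_\varepsilon k\|\nabla\UU\|^2,\\
\|(\UU\cdot\nabla)\UU\|^2&\le\varepsilon\|\mathbb A\UU\|^2+C_\varepsilon\|\nabla\UU\|^6.
\end{align*}
Test with $\partial_t\UU+\gamma\mathbb A\UU$, where $\gamma>0$ is small. For $Z=(\nu D\UU,D\UU)$ we obtain
\begin{equation}\label{Z}
Z'+c(\|\partial_t\UU\|^2+\|\mathbb A\UU\|^2)\le C(k+Z^2)Z+C\|\nabla\mu\|^2.
\end{equation}
For $n=2$, the term $Z^2$ may be replaced by $\|\UU\|^2Z$. Thus \eqref{aux} has a local solution in $H^1(\mathbf H_\sigma)\cap L^2(H^2\cap\mathbf V_\sigma)$. It exists on $[s,s+2]$ if $V(s)^2+\int_s^{s+2}\|\nabla\mu\|^2dt$ is smaller than a constant independent of $s$.

\emph{Identification.} Let $\mathbf b=\rho\vv+\JJ\in L^\infty(T_0,\infty;L^2)$. By \eqref{CH1}, $\partial_t\rho+\Div\mathbf b=0$. We may test \eqref{NS} with $\UU$, because $\vv\otimes\mathbf b\in L^2(L^{3/2})$ and $\nabla\UU\in L^2(L^3)$. With $\dot\UU=\rho\partial_t\UU+(\mathbf b\cdot\nabla)\UU$, this and the continuity equation give
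\[
\frac d{dt}(\rho\vv,\UU)=(\dot\UU,\vv)-(2\nu D\vv,D\UU)+(\mathbf f,\UU),\qquad\frac12\frac d{dt}(\rho\UU,\UU)=(\dot\UU,\UU).
\]
Combine these identities with \eqref{kin}, and with \eqref{aux} tested by $\mathbf z=\vv-\UU$. We arrive at
\begin{align*}
\tfrac12(\rho\mathbf z,\mathbf z)(t)+\int_s^t(2\nu D\mathbf z,D\mathbf z)\,d\sigma&\le-\int_s^t(\rho(\mathbf z\cdot\nabla)\UU,\mathbf z)\,d\sigma\\
&\le C\int_s^t\|\nabla\UU\|\|\mathbf z\|^{1/2}\|\nabla\mathbf z\|^{3/2}d\sigma.
\end{align*}
By the inequalities of Korn, Young and Gronwall, $\vv=\UU$.

\emph{Conclusion.} For each large integer $j$, choose $s\in(j-1,j)$ as above with $V(s)^2\le\int_{j-1}^jV^2dt$. Then \eqref{Z} yields
\[
\sup_{[j,j+1]}V^2+\int_j^{j+1}(\|\partial_t\vv\|^2+\|\vv\|_{H^2}^2)\,dt\le C\int_{j-1}^{j+2}(V^2+\|\nabla\mu\|^2)\,dt.
\]
Summing over $j$ proves (2).

For $n=2$, apply Gronwall's lemma to the two-dimensional form of \eqref{Z} and pass to the limit in the Galerkin scheme. As long as $\UU=\vv$ is strong, $Z$ is bounded in terms of $Z(s)$, $\int k\,dt$, $\int\|\nabla\mu\|^2dt$ and $\int\|\vv\|^2V^2dt\le C$. Hence the local solution can be continued to $[s,\infty)$, and (2) holds for every $T>0$.

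\subsection{Convergence to equilibrium}
For $t\ge T$ the solution is strong, and
\[
-\mathcal E'=\cD+(2\nu D\vv,D\vv)\ge c(\|\nabla\mu\|+V)^2.
\]
Moreover, $u$ is bounded in $H^3$ and therefore continuous in $H^2$. Let $u_\infty$ be a stationary limit point as in Section \ref{sub:sep}. Then $u(s_k)\to u_\infty$ in $H^2$, and $\mathcal E(t)$ decreases to $E(u_\infty)$.

Let $X=\{z\in H^2:\partial_\nn z=0,\ \overline z=0\}$ and $\widetilde X=\{z\in L^2:\overline z=0\}$. By (\textbf{E2}) and separation, the $L^2$-gradient of $z\mapsto E(u_\infty+z)$ is analytic from a neighborhood of $0$ in $X$ into $\widetilde X$. Its derivative at $0$ is a compact perturbation of the isomorphism $-\Delta$, hence Fredholm of index zero. Under these conditions the \L ojasiewicz--Simon inequality holds \cite[Theorem 2]{FM}: there are $r_0>0$ and $\beta\in(0,\frac12]$ such that
\[
|E(u)-E(u_\infty)|^{1-\beta}\le C\|\mu-\overline\mu\|\qquad\text{if }\|u-u_\infty\|_{H^2}<r_0.
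\]
At such times $(\mathcal E-E(u_\infty))^{1-\beta}\le C(\|\nabla\mu\|+V)$.

If $\mathcal E$ attains its limit, the solution is stationary from then on. Otherwise, by \eqref{dtu},
\[
\int_{s_k}^t\|\partial_tu\|_{-1}\,d\sigma\le C\big(\mathcal E(s_k)-E(u_\infty)\big)^\beta
\]
as long as $u$ stays in the above ball. The right-hand side tends to zero as $k\to\infty$. By interpolation with the $H^3$-bound, for large $k$ the trajectory never leaves the ball after time $s_k$. It follows that $u(t)\to u_\infty$ in $(H^1)'$, and hence in $H^r$ for all $r<3$. \qed

\section{Proof of Theorem \ref{thm:blow}}\label{sec:blow}

We shift time so that the singularity occurs at $t=0$, and we look for a radial solution of \eqref{CH} with $\vv=\mathbf0$. The force $(\nabla\pphi)^T\ww$ is then a radial vector field, hence a gradient, and \eqref{NS} is satisfied.

Let $r=|x|$, $\vartheta=r\partial_r$ and $\Delta_5=\partial_r^2+4r^{-1}\partial_r$. We use the ansatz $u=\Div(xq)=(3+\vartheta)q$, with $q$ radial and $\R^d$-valued. Then
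\begin{equation}\label{ansatz}
\partial_tu=\Div(x\,\partial_tq),\qquad r^{-1}\partial_r\mu=-\Delta_5^2q+r^{-1}\partial_r\big[\nabla W(u)\big].
\end{equation}
It suffices to arrange that $m(u)\,r^{-1}\partial_r\mu=\partial_tq$. For $j,k\in\R^d$ with $j\cdot k>0$, the matrix
\begin{equation}\label{matrix}
\mathfrak m(j,k)=\frac{j\otimes j}{j\cdot k}+I-\frac{k\otimes k}{|k|^2}
\end{equation}
is symmetric and positive definite, depends smoothly on $(j,k)$, and maps $k$ to $j$. So there are two tasks. We must achieve $\partial_tq\cdot\partial_r\mu>0$, and we must make sure that the resulting matrix is a smooth function of $u$.

\subsection{Coordinates near the singularity}
Fix $\omega>0$, to be chosen small. For $t\le0$ and $(x,t)\neq(0,0)$ near the origin, let
\[
R=(r^4-t)^{1/2},\qquad\xi=\frac{r^2}R,\qquad\alpha=\frac\omega2\ln R,\qquad s=\frac1{|\ln R|}.
\]
We regard $(\xi,\alpha,s)$ as a point of the compact manifold with corners
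\[
\cX=[0,1]\times(\R/2\pi\mathbb Z)\times[0,s_0].
\]
Smooth functions on $\cX$ are identified with their pullbacks to space-time. The singularity corresponds to the cylinder $\cX_0=\{s=0\}$. Let $\partial$ denote differentiation with respect to $r^2$, and let $\mathcal Z=\frac\omega2\partial_\alpha+s^2\partial_s$. Then $\partial R=\xi$ and
\[
R\partial=(1-\xi^2)\partial_\xi+\xi\mathcal Z,\qquad R^2\partial_t=\tfrac12(\xi\partial_\xi-\mathcal Z),\qquad\vartheta=2\xi R\partial.
\]
These are smooth vector fields on $\cX$, tangent to $\cX_0$. It follows that
\begin{equation}\label{D5}
R^2\Delta_5^2=16\xi^2R^4\partial^4+112\xi R^3\partial^3+140R^2\partial^2
\end{equation}
is a differential operator with smooth coefficients on $\cX$, also tangent to $\cX_0$.

We also use the similarity variable $\eta=r|t|^{-1/4}$, for which $\xi=\eta^2(1+\eta^4)^{-1/2}$. A function of $\eta$ is smooth in $\xi\in[0,1]$ if it is smooth in $\eta^2\in[0,\infty)$ and smooth in $\eta^{-4}$ at infinity. On such functions $\vartheta=\eta\partial_\eta$.

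\subsection{The profile}
Let $\cL=(\vartheta+3)(\vartheta+1)(2-\vartheta)$.

\begin{lemma}\label{lem:prof}
There is a complex function $\beta$, smooth in $\xi\in[0,1]$, such that
\begin{equation}\label{pos}
(1+\eta^4)(1+\eta^{-4})\Rea\big[\overline{(\beta-i)}\,\cL\beta\big]\ge c>0\qquad\text{for }0<\eta<\infty.
\end{equation}
Moreover, $\beta=c_0\eta^2+i\eta^4$ for small $\eta$ and $\beta=i+L^3(c_1+i)\eta^{-4}$ for large $\eta$, with $c_0,c_1,L>0$.
\end{lemma}

\begin{proof}
Let $\beta_2$ be real and smooth, with $\beta_2=\eta^4$ for small $\eta$ and $\beta_2=1+\eta^{-1}$ for large $\eta$. Then $(\beta_2-1)\cL\beta_2$ equals $70\eta^4(1-\eta^4)$ for small $\eta$ and $6\eta^{-1}$ for large $\eta$. Hence it is positive outside a compact interval of $(0,\infty)$.

Choose $0\le g\in C_0^\infty(0,\infty)$, positive on that interval. Solve $\cL\beta_1=g$ by applying in turn the positive operators
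\[
g\mapsto\eta^2\int_\eta^\infty g\,\tau^{-3}d\tau,\qquad g\mapsto\eta^{-1}\int_0^\eta g\,d\tau,\qquad g\mapsto\eta^{-3}\int_0^\eta g\,\tau^2d\tau.
\]
Then $\beta_1>0$, $\beta_1=c_0\eta^2$ for small $\eta$, and $\beta_1=c_1\eta^{-1}+c_2\eta^{-3}$ for large $\eta$, with $c_0,c_1>0$. After multiplying $g$ by a large constant, we have
\[
\beta_1\cL\beta_1+(\beta_2-1)\cL\beta_2>0\quad\text{on }(0,\infty).
\]

It remains to change the tail. Let $\chi_1>0$ and $\chi_2$ be smooth and equal to $1$ on $[0,1]$, with $\chi_1(\tau)=\tau^{-3}$ and $\chi_2(\tau)=0$ for $\tau\ge2$. For large $L$, set $\beta=\beta_1+i\beta_2$ on $(0,L]$ and
\[
\beta=i+(c_1+i)\eta^{-1}\chi_1(\eta/L)+c_2\eta^{-3}\chi_2(\eta/L)\quad\text{on }[L,\infty).
\]
On $[L,\infty)$ we have, uniformly,
\[
\cL\beta=6i+O(L^{-1}),\qquad\beta-i=\eta^{-1}\chi_1(\eta/L)\big(c_1+i+O(L^{-2})\big).
\]
The real part in \eqref{pos} is therefore at least $\eta^{-1}\chi_1(\eta/L)$ there. This proves \eqref{pos}.
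\end{proof}

Define
\[
\Phi=\frac i4\ln|t|+\int_0^\eta\beta(\tau)\frac{d\tau}\tau=\frac i2\ln R+G(\xi).
\]
The function $G=\int_0^\eta\big(\beta-\frac{i\tau^4}{1+\tau^4}\big)\frac{d\tau}\tau$ is smooth in $\xi\in[0,1]$. Since $\vartheta\Phi=\beta$ and $r^4\Delta_5^2=-\cL\vartheta$,
\[
R^2\partial_t\Phi=\tfrac14(1+\eta^4)(\beta-i),\qquad-R^2\Delta_5^2\Phi=(1+\eta^{-4})\cL\beta.
\]
Let $q_\C=e^{\omega\Phi}=e^{i\alpha}e^{\omega G(\xi)}$. The functions $R^l\partial^l\Phi$, $l\ge1$, are bounded and independent of $\omega$. Hence \eqref{D5} gives
\[
R^2\Delta_5^2q_\C=\omega q_\C\big(R^2\Delta_5^2\Phi+O(\omega)\big).
\]
By \eqref{pos}, for small $\omega$,
\begin{equation}\label{pos2}
\Rea\big[\overline{R^2\partial_tq_\C}\,(-R^2\Delta_5^2q_\C)\big]>0\quad\text{on }\cX_0.
\end{equation}

For small $\omega$ the function $u^0_\C=(3+\vartheta)q_\C=(3+\omega\beta)q_\C$ does not vanish. Its modulus $a(\xi)$ satisfies
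\[
\vartheta\ln a=\omega\Rea\Big[\beta+\frac{\vartheta\beta}{3+\omega\beta}\Big]=\begin{cases}\frac53\omega c_0\eta^2+O(\eta^4),&\eta\to0,\\[1mm]\omega L^3\big(-\frac{c_1}3+O(\omega)\big)\eta^{-4}+O(\eta^{-8}),&\eta\to\infty.\end{cases}
\]
We fix $\omega$ so small that \eqref{pos2} holds and $a'(0)>0>a'(1)$.

Next we add a third component. Choose $L'$ such that $a'(\xi)<0$ whenever $L'\le\eta\le\infty$, and put $z=(\eta/L')^4$. Define
\[
q_3=\varepsilon\Big(\frac1{1+z}+\frac1{48}\Big),\qquad u_3^0=(3+\vartheta)q_3=\frac\varepsilon{16}\Big(\frac{z-7}{z+1}\Big)^2.
\]
Let $q^0=(q_\C,q_3)$ and $u^0=(u^0_\C,u_3^0)$. They take values in $\C\times\R$, which we identify with $\R^3\times\{0\}\subset\R^d$. This is where $N\ge4$ is used. For small $\varepsilon>0$, \eqref{pos2} implies
\begin{equation}\label{pos3}
(R^2\partial_tq^0)\cdot(-R^2\Delta_5^2q^0)>0\quad\text{on }\cX_0.
\end{equation}

The planar curve $\xi\mapsto(a,u_3^0)$ is regular, because $a'\ne0$ at $z=0$ and for $1\le z\le\infty$, while $\partial_\xi u^0_3\neq0$ for $0<z<7$. It is also injective. Indeed, $u_3^0>\varepsilon/16$ exactly for $z<3$, where $u_3^0$ is strictly monotone, and $a$ is strictly monotone for $z\ge3$. Consequently $u^0$ embeds $\cX_0$ into $\R^3$ as a surface of revolution. This surface touches the plane $\{u_3=0\}$ exactly along the circle $z=7$.

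\subsection{The solution near the singularity}
The potential destroys the scaling invariance. To accommodate it, we record the slow variable $s$ in the direction normal to the surface.

Let $n_0$ be the unit normal of the surface whose third component equals $1$ at $z=7$. On $\cX_0$ the vector field $\vartheta$ is tangent to the boundary, so it has a global flow $\phi_\tau$. The smooth function $\widetilde q=\int_0^{\tau_0}e^{-3\tau}n_0\circ\phi_{-\tau}\,d\tau$ satisfies
\[
n_1:=(3+\vartheta)\widetilde q=n_0-e^{-3\tau_0}n_0\circ\phi_{-\tau_0}.
\]
For $\tau_0=1$, the field $n_1$ is transversal to the surface, and its third component is positive at $z=7$.

Let $u_*\in\partial K$ correspond to $\pphi=\frac1{N-1}(1,\dots,1,0)$. After composing $Q$ with an orthogonal map, we may assume that $\varphi_N=c_*(u-u_*)_3$ with $c_*>0$. Define on $\cX$
\[
q^{in}=\tfrac13u_*+\lambda(q^0+s\widetilde q),\qquad u^{in}=(3+\vartheta)q^{in}=u_*+\lambda\big(u^0+sn_1+O(s^2)\big).
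\]
Choose first $\lambda>0$ and then $s_0>0$ small. Then $u^{in}\colon\cX\to\R^d$ is an embedding, and
\begin{equation}\label{lower}
\varphi_N\ge cs,\qquad\varphi_i\ge\tfrac1{2N}\quad(i<N).
\end{equation}
Let $\mu^{in}$ be the corresponding chemical potential, and put
\[
j=R^2\partial_tq^{in},\qquad k=R^2r^{-1}\partial_r\mu^{in}=-R^2\Delta_5^2q^{in}+2R\,(R\partial)\big[\nabla W(u^{in})\big].
\]
By \eqref{lower}, each derivative of $\nabla W(u^{in})$ on $\cX$ grows at most like a power of $1/s$. Since $R=e^{-1/s}$, the last term extends smoothly to $\cX$ and vanishes on $\cX_0$. Thus $j$ and $k$ are smooth on $\cX$. By \eqref{pos3}, $j\cdot k>0$ on $\cX$ after decreasing $s_0$.

As $u^{in}$ is an embedding, there is a smooth function $m_1$ on $\R^d$, with values in the symmetric positive definite matrices, such that $m_1(u^{in})=\mathfrak m(j,k)$ on $\cX$. By \eqref{ansatz}, $u^{in}$ solves \eqref{CH} with mobility $m_1$ near the singularity.

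\subsection{The boundary conditions}
We glue $u^{in}$ to a solution with mobility $I$. Let $w_\C$ denote the component of $u^{in}-u_*$ in $\C$; the subscript $\C$ is used in the same way for other vectors.

At $t=0$ we have $\xi=1$, $R=r^2$ and
\[
r^4\partial_tu^{in}=(\vartheta-1)j,\qquad r^4\Delta\mu^{in}=(\vartheta-1)k.
\]
On the circle $\xi=1$, $s=0$ we claim that
\begin{equation}\label{trans}
\vartheta w_\C=i\omega w_\C,\qquad\Rea\big[\overline{w_\C}\,(\vartheta-1)j_\C\big]<0,\qquad\Rea\big[\overline{w_\C}\,(\vartheta-1)k_\C\big]<0.
\end{equation}
The first relation holds because $u^0_\C$ is a multiple of $r^{i\omega}$ at $t=0$. The second follows from $a'(1)<0$ and $\partial_t\xi>0$. The third follows from
\[
r^4\Delta^2r^{i\omega}=(1+\omega^2)(\omega^2+2i\omega)r^{i\omega}.
\]

Choose $0<r_1<r_2$ with $5r_2<e^{-1/(2s_0)}$, and a smooth function $\chi(r)\in[0,1]$ with $\chi=1$ for $r\le r_1$ and $\chi=0$ for $r\ge r_2$. Taking $r_2$ and then $r_1/r_2$ small, we make $s$ small on $\{0<r\le4r_2,\ t=0\}$ and $\sup|\vartheta\chi|$ small as well. By \eqref{trans} we can thus ensure that on this set
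\begin{equation}\label{indep}
\vartheta u^{in}\quad\text{and}\quad(\vartheta-1)\big(\chi j+(1-\chi)k\big)\quad\text{are linearly independent.}
\end{equation}

Let $\ell\colon[0,1]\to(0,5r_2]$ be smooth, non-decreasing, constant near $0$ and near $1$, and equal to $r$ on $[r_1/4,4r_2]$. Put $g(r)=u^{in}(\ell(r),0)$. This function is smooth on $\overline\Omega$, takes values in $\operatorname{int}K$, and is constant near $\partial\Omega$. The semilinear parabolic system
\[
\partial_tU=\Delta(-\Delta U+\nabla W(U)),\qquad\partial_\nn U=\partial_\nn\Delta U=0,\qquad U(0)=g,
\]
therefore satisfies the compatibility conditions of all orders. It has a unique local solution, which is radial and smooth up to the initial time.

For small $T>0$ and $t\in[-T,0]$, let $u^{out}(t)=U(t+T)$, with chemical potential $\mu^{out}$. On $\Pi=[r_1/4,4r_2]\times[-T,0]$ we have $u^{out}=(3+\vartheta)q^{out}$, where
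\[
q^{out}(r,t)=q^{in}(r,0)+\int_{-T}^tr^{-1}\partial_r\mu^{out}\,dt'.
\]
Set $q=\chi q^{in}+(1-\chi)q^{out}$ on $\Pi$, and define
\[
u=u^{in}\ \text{ for }r\le r_1,\qquad u=(3+\vartheta)q\ \text{ on }\Pi,\qquad u=u^{out}\ \text{ for }r\ge r_2.
\]
These definitions agree on the overlaps, and $u$ satisfies the boundary conditions.

On $\Pi$ all derivatives of $q$ are bounded uniformly in $T$. As $T\to0$, we have $u\to g$ and
\[
r^4\partial_tq\to\big(\chi j+(1-\chi)k\big)\big|_{t=0},\qquad r^3\partial_r\mu\to k|_{t=0},
\]
uniformly on $\Pi$ and together with all $r$-derivatives. Hence, for small $T$, $u(\Pi)\subset\operatorname{int}K$ and $\partial_tq\cdot\partial_r\mu>0$ on $\Pi$.

Moreover, $u|_\Pi$ is an embedding for small $T$. Indeed, $\partial_ru$ and $\partial_tu$ are uniformly independent by \eqref{indep}. Since $g$ embeds $[r_1/4,4r_2]$, an equality $u(r,t)=u(r',t')$ forces $|r-r'|\le CT$, and then $(r,t)=(r',t')$ by Taylor's formula. Consequently there is a smooth symmetric positive definite $m_2$ on $\R^d$ with
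\[
m_2(u)=\mathfrak m(\partial_tq,r^{-1}\partial_r\mu)\quad\text{on }\Pi.
\]
Put $m_3=I$.

It remains to combine the three mobilities. Since $u^{in}$ embeds $\cX$, there is a continuous function $\varrho$ on $\R^d$ with $\varrho(u^{in})=R^{1/2}$ on $\cX$. As $T\to0$, $\varrho(u(r,t))$ converges uniformly to $r$ for $r\le4r_2$, and to $\ell(r)\ge4r_2$ for $r\geq4r_2$. The open sets
\[
O_1=\{\varrho<\tfrac34r_1\},\qquad O_2=\{\tfrac12r_1<\varrho<3r_2\},\qquad O_3=\{\varrho>2r_2\}
\]
cover $\R^d$. For small $T$, the inclusions $u(r,t)\in O_1$, $O_2$, $O_3$ imply $r<r_1$, $(r,t)\in\Pi$ and $r>r_2$, respectively.

Let $(\zeta_l)$ be a smooth partition of unity subordinate to $(O_l)$, and set
\[
m=\sum_{l=1}^3\zeta_lm_l,\qquad\MM=QmQ^T.
\]
Then $\MM$ is smooth and satisfies (\textbf{M0}). Wherever $\zeta_l(u)\neq0$, the vector $m_l(u)r^{-1}\partial_r\mu$ equals $\partial_tq$ (with $q=q^{in}$ for $r\le r_1$) if $r\le4r_2$, and it equals $r^{-1}\partial_r\mu^{out}$ if $r\ge r_2$. The same is therefore true for $m$, and $u$ solves \eqref{CH} on $[-T,0]$.

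\subsection{Conclusion}
Away from $(0,0)$ the solution is smooth and has positive components. Near $(0,0)$ we have $|\nabla u|\le Cr/R\le C/r$. By dominated convergence $u\in C([-T,0];H^1)$, which proves (1).

At $t=0$ we have $w_\C=c\,r^{i\omega}+O(1/|\ln r|)$ with $c\in\C\setminus\{0\}$. This proves (2).

Finally, $|k|$ is bounded from above and below on $\cX$. Hence
\[
\|\nabla\mu(t)\|^2\asymp\int_0^{r_1}\frac{r^4\,dr}{(r^4+|t|)^2}\asymp|t|^{-3/4}.
\]
Since $R\ge|t|^{1/2}$, \eqref{lower} gives $\min\varphi_N(\cdot,t)\ge c/|\ln|t||$. At $z=7$ we have $u_3^0=0$ and $R\asymp|t|^{1/2}$, so that $\varphi_N\le C/|\ln|t||$ there. Shifting time by $T$ gives (3). \qed

\end{document}
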